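\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Shadowing property and periodic points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a homeomorphism of a compact surface has the shadowing property,
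then its periodic points are dense in the non-wandering set.
If in addition it is a $C^{1+\alpha}$ diffeomorphism of a closed surface,
or is continuum-wise expansive, or is entropy expansive,
then it has the periodic shadowing property. In these cases every invariant measure
carried by a chain class is a limit of periodic measures.
Some additional assumption is needed here: on every closed surface we construct
a homeomorphism with the shadowing property and without the periodic shadowing property.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest uses of shadowing is the production of periodic orbits.
If a homeomorphism is expansive, then a point tracing a periodic pseudo-orbit
is unique and therefore periodic. So an expansive homeomorphism with the shadowing
property has periodic points dense in its non-wandering set (see~\cite{AH94}).
Without expansiveness, minimal points and even regularly recurrent points are still dense
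there~\cite{M11,MO13}, but periodic points may disappear. Odometers are the simplest
examples, and a mixing one is given in~\cite{LO13}. These examples live on the Cantor set,
and it is natural to ask what happens on manifolds.

Koropecki and Pujals took up this problem in~\cite{KP14}. They proved that for a
homeomorphism of a compact orientable surface with the shadowing property, every
$\eps$-transitive component contains a periodic point. Thus the closure of the set of periodic
points meets every chain class. They also showed that a chain class itself may contain no
periodic point. The density of periodic points remained open; for a transitive homeomorphism
their theorem yields one periodic orbit. Artigue, Carvalho, Cordeiro and Vieitez asked about density
in the narrower class of continuum-wise hyperbolic homeomorphisms, and noted that the answer was
unknown even on surfaces~\cite[Question~1]{ACCV}. Carvalho and Rego~\cite{CR} answered this
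under a continuity assumption on the stable and unstable holonomies.
We show that on any compact surface the shadowing property alone implies that periodic
points are dense in the non-wandering set. The same holds inside every isolated invariant set
(Theorem~\ref{thm:dense}).

A related line of work concerns odometers in the plane. Bell and Meyer~\cite{BM95} proved
that a Lyapunov stable odometer of a plane homeomorphism is a limit of periodic points, and
Kuperberg~\cite{Ku13} removed the stability assumption. For the sphere, density of periodic
points can also be deduced by combining her theorem with the results on odometers
in~\cite{LO18}. Our Theorem~\ref{thm:minimal} extends her theorem to all compact surfaces and to all
minimal sets on which pseudo-orbits can be traced. Moreover, it keeps the whole periodic orbit
inside a prescribed isolated invariant set.

This localization allows us to study the stronger periodic shadowing property,
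in which periodic pseudo-orbits are traced by periodic points.
It is known to be generic in several settings~\cite{Ko05,GL}. Carvalho, Oprocha and
Rego~\cite{COR} proved it for continuum-wise hyperbolic homeomorphisms with jointly continuous
holonomies, and pointed out that it does not follow from~\cite{KP14}.
We prove that on surfaces shadowing implies periodic shadowing for $C^{1+\alpha}$
diffeomorphisms, for continuum-wise expansive homeomorphisms and for entropy expansive
homeomorphisms (Theorem~\ref{thm:persh}). Density of periodic measures follows.
Finally, we show that for general surface homeomorphisms this implication
is false (Theorem~\ref{thm:example}).

\section{Preliminaries}

In this section $f$ is a homeomorphism of a compact metric space $(X,d)$.
We write $B(x,r)$ and $\overline{B}(x,r)$ for open and closed balls, and $\Z_n$ for $\Z/n\Z$.

\subsection{Topological dynamics}
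Orbits are two-sided, and a set $A$ is \emph{invariant} if $f(A)=A$.
The sets of periodic and of non-wandering points are $\Per(f)$ and $\Omega(f)$.
For $A\subset X$ put $\Inv(A)=\bigcap_{i\in\Z}f^i(A)$.
A compact invariant set $\Lambda$ is \emph{isolated} if $\Lambda=\Inv(V)$ for some open
set $V$. In particular $X$ is isolated.

A \emph{$\delta$-chain} from $x$ to $y$ of length $n\geq1$ is a sequence
$x=x_0,\dotsc,x_n=y$ with $d(f(x_i),x_{i+1})<\delta$ for $0\leq i<n$.
Write $x\sim y$ if for each $\delta>0$ there are $\delta$-chains from $x$ to $y$ and from $y$ to $x$.
This is an equivalence relation on the \emph{chain recurrent set} $\CR(f)=\{x:x\sim x\}$.
Its classes, the \emph{chain classes}, are compact and invariant, and so is $\CR(f)$.
Any two points of a minimal set are joined by $\delta$-chains lying in that set, for every $\delta>0$.
We need the following fact from Conley's theory~\cite{Co78}, and include its short proof.

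\begin{lem}\label{lem:conley}
If $C$ is a chain class and $O\supset C$ is open, then there is an isolated invariant
set $\Lambda$ with $C\subset\Lambda\subset O$.
\end{lem}
\begin{proof}
Fix $z\in C$. Let $V_\eta$ be the open set of those $y$ for which there are $\eta$-chains
from $z$ to $y$ and from $y$ to $z$. If $f^{-1}(y)$ and $f(y)$ lie in $\overline{V_\eta}$,
then $y\in V_\eta$. Hence $\Inv(V_\eta)=\Inv(\overline{V_\eta})$ is compact and isolated.
These sets decrease to $C$ as $\eta\to0$, so one of them lies in $O$.
\end{proof}

For a compact set $K\subset X$, not necessarily invariant, $h(f,K)$ is the topological entropy
of $f$ on $K$, defined by separated sets. It satisfies $h(f^n,K)=n\,h(f,K)$ for $n\geq1$.
The map $f$ is \emph{entropy expansive}~\cite{Bo72} if there is $c>0$ such that
$h(f,\Gamma_c(x))=0$ for all $x$, where
\[
\Gamma_c(x)=\{y\in X: d(f^i(x),f^i(y))\leq c\text{ for all }i\in\Z\}.
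\]
It is \emph{continuum-wise expansive}~\cite{Ka93} if there is $c>0$ such that
every non-degenerate continuum has an iterate of diameter greater than $c$.

\subsection{Shadowing and periodic shadowing}
A \emph{$\delta$-pseudo-orbit} is a sequence $(x_i)_{i\in\Z}$ with $d(f(x_i),x_{i+1})<\delta$
for all $i$. A point $x$ \emph{$\eps$-traces} a sequence $(x_i)_{i\in\Z}$ if
$d(f^i(x),x_i)\leq\eps$ for all $i$.
Let $A$ be a compact invariant set. We say that $f$ has the \emph{shadowing property on $A$}
if to each $\eps>0$ there corresponds $\delta>0$ such that all $\delta$-pseudo-orbits lying in $A$
are $\eps$-traced by points of $X$. For $A=X$ this is the \emph{shadowing property},
and it implies $\Omega(f)=\CR(f)$.

Following~\cite{OPT10}, we say that $f$ has the \emph{periodic shadowing property} if
to each $\eps>0$ there corresponds $\delta>0$ such that all periodic $\delta$-pseudo-orbits
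are $\eps$-traced by periodic points. Unlike in~\cite{GL}, the two periods are not required to be equal.
None of these notions depends on the choice of a compatible metric.

About the \emph{continuum-wise hyperbolic} homeomorphisms of~\cite{ACCV} we use only two facts.
They are continuum-wise expansive by definition, and it is proved in~\cite{ACCV} that they have
the shadowing property.

\subsection{Surfaces}
A \emph{surface} is a second countable Hausdorff $2$-manifold. It may be disconnected or
non-orientable and may have boundary. A \emph{closed} surface is compact, connected and without
boundary. We use the following four theorems.

\begin{thm}[Brouwer, see~\cite{Fr92}]\label{thm:brouwer}
An orientation preserving homeomorphism of the plane which has a non-wandering point has a fixed point.
\end{thm}

\begin{thm}[Katok~\cite{K80}, see {\cite[Theorem~S.5.9]{KH95}}]\label{thm:katok}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface, $\alpha>0$, and let $K$ be a compact
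invariant set with $h(f,K)>0$. Then every neighborhood of $K$ contains a periodic orbit.
\end{thm}

Indeed, $K$ carries an ergodic measure of positive entropy. Such a measure is hyperbolic, and the cited
theorem provides a horseshoe in any neighborhood of its support.

\begin{thm}[\cite{AHK03}]\label{thm:ahk}
Let $S$ be a closed surface. For a residual set of homeomorphisms $g$ of $S$, in the uniform topology,
the set $\CR(g)$ is totally disconnected.
\end{thm}

\begin{thm}[\cite{Br60}]\label{thm:brown}
If every bonding map in an inverse sequence of compact metric spaces is a uniform limit of
homeomorphisms, then the inverse limit is homeomorphic to each of these spaces.
\end{thm}

The rest of this subsection is needed only in Section~\ref{sec:example}.
Fix a triangulation of a closed surface $S$. A \emph{rational triangulation} is a subdivision of it
whose vertices have rational barycentric coordinates. There are countably many of these, and any
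finitely many have a common rational subdivision of arbitrarily small mesh. Triangles are closed.
A \emph{polygon} is a closed disc which is a union of triangles of a rational triangulation.
Two standard facts of plane topology will be used (see~\cite{Mo77}).
\begin{enumerate}
\item[(T1)] Let $E_1,\dotsc,E_r$ and $E'_1,\dotsc,E'_r$ be two families of pairwise disjoint closed
discs in the interior of a closed disc $D$. Any orientation preserving homeomorphisms $E_j\to E'_j$
extend to a homeomorphism of $D$ which is the identity on $\partial D$.
\item[(T2)] If $A$ is a compact totally disconnected subset of an open set $O\subset S$, then
$A$ is covered by the interiors of finitely many pairwise disjoint polygons which lie in $O$ and
have arbitrarily small diameters.
\end{enumerate}
Covering by (T2) and then applying (T1), we get the following.

\begin{lem}\label{lem:move}
Let $D\subset S$ be a closed disc. Let $A_1,\dotsc,A_r\subset\Int D$ be pairwise disjoint, compact
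and totally disconnected, and let $U_1,\dotsc,U_r\subset\Int D$ be open and non-empty.
Then there is a homeomorphism of $D$ which is the identity on $\partial D$ and sends each $A_j$ into $U_j$.
\end{lem}

\section{Density of periodic points}

We begin with a closing lemma for surfaces which need not be compact or of finite type.
Koropecki and Pujals~\cite{KP14} applied Brouwer's theorem to a lifted tracing orbit for maps
homotopic to the identity. In the form below no assumption on the homotopy class is needed.

\begin{lem}\label{lem:lift}
Let $g$ be a homeomorphism of a surface $W$ without boundary. Suppose that
$B_i\subset E_i\subset D_i\subset W$, $i\geq0$, are $n$-periodic sequences of sets, where $B_i$ is compact,
$E_i$ is connected, $D_i$ is an open disc and $g(E_i)\subset D_{i+1}$.
If some point $x$ satisfies $g^i(x)\in B_i$ for all $i\geq0$, then $g^{2n}$ has a fixed point.
\end{lem}
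\begin{proof}
Let $p\colon\tilde W\to W$ be the disjoint union of the universal coverings of the components of $W$.
Lift $g$ to a homeomorphism $G$ of $\tilde W$ and choose $\tilde x\in p^{-1}(x)$.
For $0\leq i\leq n$ let $\tilde D_i$ be the component of $p^{-1}(D_i)$ containing $G^i(\tilde x)$.
It is mapped homeomorphically onto $D_i$. Let $\tilde B_i\subset\tilde E_i\subset\tilde D_i$
be the lifts of $B_i$ and $E_i$. For $i<n$ the connected set $G(\tilde E_i)$ lies in
$p^{-1}(D_{i+1})$ and contains $G^{i+1}(\tilde x)$, so it lies in $\tilde D_{i+1}$.
By induction on $i$,
\begin{equation}\label{eq:lift}
\tilde y\in\tilde B_0\text{ and }g^i(p(\tilde y))\in B_i\text{ for }0\leq i\leq n
\quad\Longrightarrow\quad G^n(\tilde y)\in\tilde B_n .
\end{equation}

Since $D_n=D_0$, the sets $\tilde D_0$ and $\tilde D_n$ lie in the same component $\tilde W_0$ of $\tilde W$,
and some deck transformation $\tau$ of $\tilde W_0$ maps $\tilde D_n$ onto $\tilde D_0$.
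The homeomorphism $\phi=\tau\circ G^n$ of $\tilde W_0$ is a lift of $g^n$, and by~\eqref{eq:lift}
we have $\phi^k(\tilde x)\in\tilde B_0$ for all $k\geq0$. As $\tilde B_0$ is compact,
the orientation preserving map $\phi^2$ has a non-wandering point.
If $\tilde W_0$ is a plane, then $\phi^2$ has a fixed point by Theorem~\ref{thm:brouwer}.
Otherwise $\tilde W_0$ is a sphere and the Lefschetz theorem gives a fixed point.
Its projection is fixed by $g^{2n}$.
\end{proof}

The lemma does not say where the periodic point is. We therefore apply it on a surface from which
all unwanted periodic points have been removed, as in Brown's proof of the
Cartwright--Littlewood theorem~\cite{Br77}. To remove also the orbits which leave a neighborhood of an
isolated set, we use the enveloping action of a partially defined map (see~\cite{Ab03}).
Its phase space is in general not Hausdorff, so the domain has to be chosen with care.

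\begin{lem}\label{lem:envelope}
Let $f$ be a homeomorphism of a compact surface $S$ without boundary, let $\Lambda$ be an isolated
invariant set and put $P=\overline{\Per(f)\cap\Lambda}$. If $P\neq\Lambda$, then there are an open set
$U\supset\Lambda\setminus P$, a surface $W$ without boundary, a homeomorphism $g$ of $W$ without
periodic points, and an open embedding $\iota\colon U\to W$ such that
$g(\iota(x))=\iota(f(x))$ whenever $x,f(x)\in U$.
\end{lem}
\begin{proof}
Take a compact neighborhood $N$ of $\Lambda$ with $\Inv(N)=\Lambda$. By a \emph{segment} we mean
a sequence $x,f(x),\dotsc,f^m(x)$ of points of $N$, where $m\geq0$.

There is an open set $V$ with $\Lambda\subset V\subset N$ such that every segment with both ends in $V$
lies in $\Int N$. Otherwise there are points $y_k\in\partial N$ and segments from $f^{-a_k}(y_k)$ to
$f^{b_k}(y_k)$, with $a_k,b_k\geq0$, whose ends approach $\Lambda$. Passing to a subsequence, we may assume
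that $y_k\to y\in\partial N$ and that each of $(a_k)$ and $(b_k)$ is constant or tends to infinity.
If $b_k\to\infty$, then the forward orbit of $y$ lies in $N$. If $b_k=b$, then $f^b(y)\in\Lambda$ and
the conclusion is the same. Likewise the backward orbit of $y$ lies in $N$.
So $y\in\Lambda\cap\partial N$, which is impossible.

Let $U$ be the union of all segments with both ends in $V\setminus P$. It is open, because these
segments lie in $\Int N$. It contains $\Lambda\setminus P$ and is disjoint from the invariant set $P$.
A segment with both ends in $U$ can be extended to one with both ends in $V\setminus P$. Hence
\begin{equation}\label{eq:convex}
\text{every segment with both ends in $U$ lies in $U$.}
\end{equation}

On $U\times\Z$ identify $(x,k)$ with $(f^m(x),k-m)$ whenever $m\in\Z$ and $f^j(x)\in U$ for all $j$
between $0$ and $m$, inclusive. This is an equivalence relation; let $W$ be the quotient space.
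The quotient map is open, since $U$ is open, and it is injective on each $U\times\{k\}$.
So $W$ is second countable and locally homeomorphic to the plane. A limit of segments of a fixed length is a
segment, so by~\eqref{eq:convex} the relation is closed in $(U\times\Z)^2$. Therefore $W$ is Hausdorff.

Put $\iota(x)=[x,0]$ and $g[x,k]=[x,k+1]$. If $x,f(x)\in U$, then $[x,1]=[f(x),0]$, as required.
If $g^m[x,k]=[x,k]$ with $m\geq1$, then $f^m(x)=x$ and the orbit of $x$ lies in $U\subset N$.
Then $x\in\Per(f)\cap\Lambda$, contrary to $U\cap P=\emptyset$.
\end{proof}

\begin{thm}\label{thm:minimal}
Let $f$ be a homeomorphism of a compact surface $S$, let $\Lambda$ be an isolated invariant set and let
$M\subset\Lambda$ be a minimal set. If $f$ has the shadowing property on $M$, then
$M\subset\overline{\Per(f)\cap\Lambda}$.
\end{thm}
\begin{proof}
We may assume that $\partial S=\emptyset$. Indeed, $f$ extends symmetrically to the double of $S$,
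and the folding map from the double onto $S$ is equivariant. The preimage of $\Lambda$ under this map is isolated,
and its periodic points are folded to periodic points in $\Lambda$.

Suppose that $M$ is not contained in $P=\overline{\Per(f)\cap\Lambda}$. By minimality $M\cap P=\emptyset$.
Let $U\supset M$, $W$, $g$ and $\iota$ be given by Lemma~\ref{lem:envelope}.
Since $M$ is compact, we can choose successively $r>s>\eps>0$ such that for each $z\in M$:
\begin{itemize}
\item the ball $B(z,r)$ lies in an open disc $D(z)\subset U$;
\item $f(B(z,s))\subset B(f(z),r/2)$;
\item the ball $\overline B(z,\eps)$ lies in a connected set $E(z)\subset B(z,s)$.
\end{itemize}
Let $\delta<r/2$ correspond to $\eps$ in the shadowing property on $M$. Take a periodic
$\delta$-pseudo-orbit $(z_i)$ in $M$ and a point $x$ which $\eps$-traces it. We have
\[
f(E(z_i))\subset B(f(z_i),r/2)\subset B(z_{i+1},r)\subset D(z_{i+1}).
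\]
So Lemma~\ref{lem:lift} applies to $g$, the point $\iota(x)$ and the images under $\iota$ of the sets
$\overline B(z_i,\eps)\subset E(z_i)\subset D(z_i)$. It gives a periodic point of $g$, a contradiction.
\end{proof}

To obtain density it remains to find enough minimal sets, which is done as in~\cite{M11}.

\begin{thm}\label{thm:dense}
If a homeomorphism $f$ of a compact surface has the shadowing property, then
$\overline{\Per(f)}=\Omega(f)=\CR(f)$. More generally, if a homeomorphism $f$ of a compact surface has the
shadowing property on an isolated invariant set $\Lambda$, then $\Per(f)\cap\Lambda$ is dense in $\CR(f|_\Lambda)$.
\end{thm}
\begin{proof}
It suffices to prove the second statement. Write $\Lambda=\Inv(V)$ with $V$ open.
Let $x\in\CR(f|_\Lambda)$ and let $\eps>0$ be so small that the closed $\eps$-neighborhood of $\Lambda$ lies
in $V$. Take the corresponding $\delta$ and a $\delta$-pseudo-orbit $(x_i)$ in $\Lambda$, of some period $n$,
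with $x_0=x$. The set $K$ of points which $\eps$-trace it is non-empty and compact.
Moreover $f^n(K)=K$ and $K\subset\Lambda\cap\overline B(x,\eps)$.
The compact invariant set $\bigcup_{i=0}^{n-1}f^i(K)$ contains a minimal set $M$, and $M$ meets $K$.
By Theorem~\ref{thm:minimal} the distance from $x$ to $\Per(f)\cap\Lambda$ is at most $\eps$.
\end{proof}

The last item of the next corollary answers \cite[Question~1]{ACCV} for surfaces.

\begin{cor}
Let $f$ be a homeomorphism of a compact surface $S$.
\begin{enumerate}
\item If $f$ is transitive and has the shadowing property, then $\Per(f)$ is dense in $S$,
so $f$ is chaotic in the sense of Devaney.
\item If $f$ has the shadowing property and $\Per(f)$ is finite, then $\CR(f)$ is finite.
\item If $f$ is continuum-wise hyperbolic, then $\Per(f)$ is dense in $\Omega(f)$.
\end{enumerate}
\end{cor}

\begin{rem}
Isolation cannot be dropped in Theorem~\ref{thm:dense}. The diffeomorphism with the shadowing property
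constructed in~\cite{KP14} has a chain class on which it is an irrational rotation.
\end{rem}

\section{Periodic shadowing property}

The periodic points found so far are close to a given point, but their orbits need not follow a given
pseudo-orbit. The next proposition shows what must happen if none of them does. Its last step is the usual
concatenation of two loops (see e.g.~\cite{M11,LO13}).

\begin{prop}\label{prop:dichotomy}
Let $f$ be a homeomorphism of a compact surface $S$ with the shadowing property, and let $\eps>0$.
Let $\xi=(x_i)_{i\in\Z}$ be a periodic sequence which is $\eps/4$-traced by some point, and let $K_\xi$ be the
set of points which $\eps$-trace $\xi$. If $K_\xi$ contains no periodic point, then
$K_\xi\cap\Omega(f)$ contains a non-degenerate continuum and $h(f,K_\xi)>0$.
\end{prop}
\begin{proof}
Let $n$ be a period of $\xi$. On the compact surface $S\times\Z_n$ use the metric $d$ within each copy of $S$,
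and put distinct copies at distance $1+\diam S$. The homeomorphism $F(x,i)=(f(x),i+1)$ has the shadowing
property. Define
\[
T(r)=\{(x,i):d(x,x_i)\leq r\},\qquad O=\{(x,i):d(x,x_i)<\eps/2\},
\]
and let $K=\Inv(T(\eps/2))$, where $\Inv$ refers to $F$. By assumption $K$ contains no periodic point,
and $\Inv(T(\eps/4))$ is non-empty. Choose a minimal set $M\subset T(\eps/4)$. Let $C$ be the chain class of the
restricted system $(K,F|_K)$ which contains $M$.

We claim that no set $A$ with $M\subset A\subset C\cap O$ is both open and closed in $C$.
Suppose that $A$ is such a set. Choose disjoint open sets $O_1\supset A$ and $O_2\supset C\setminus A$ with
$O_1\subset O$. By Lemma~\ref{lem:conley} for $F|_K$ there is an open set $V\subset S\times\Z_n$ such that
$\Lambda_1=\Inv(V\cap K)$ is compact and $C\subset\Lambda_1\subset O_1\cup O_2$.
Every orbit contained in $O_1$ lies in $K$, so
\[
\Lambda:=\Inv(V\cap O_1)=\Inv(\Lambda_1\cap O_1)=\Inv(\Lambda_1\setminus O_2).
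\]
Thus $\Lambda$ is compact, it is isolated in $S\times\Z_n$, and $M\subset\Lambda\subset K$.
Theorem~\ref{thm:minimal} gives a periodic point in $K$. This contradiction proves the claim.

By the claim, $C$ is not totally disconnected. Hence it contains a non-degenerate continuum, and after
applying a power of $F$ this continuum lies in $S\times\{0\}$. Its projection to $S$ is contained in
$K_\xi\cap\CR(f)=K_\xi\cap\Omega(f)$.

The claim also shows that $C\neq M$. Pick $y\in C\setminus M$ and $z\in M\cap(S\times\{0\})$, and put
$\rho=\dist(y,M)$. Fix $0<\gamma<\min\{1,\rho/3,\eps/2\}$ and $0<\eta<1$ such that $\eta$-pseudo-orbits of $F$
are $\gamma$-traced. There are two $\eta$-chains from $z$ to $z$ in $K$, the first lying in $M$ and the
second passing through $y$. After repeating them we may assume that they have the same length $m$.
For each $k\geq1$ form the $2^k$ concatenations of $k$ such chains, starting at time $0$, and extend them
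to pseudo-orbits by copies of the first chain. Trace each of them within $\gamma$. The tracing points
lie in $K_\xi\times\{0\}$, and the orbits of any two of them are more than $\rho/3$ apart at some
time in $[0,km)$. Hence $h(f,K_\xi)\geq(\log2)/m$.
\end{proof}

\begin{thm}\label{thm:persh}
Let $f$ be a homeomorphism of a compact surface $S$ with the shadowing property.
Then $f$ has the periodic shadowing property in each of the following cases:
\begin{enumerate}
\item\label{c:smooth} $S$ is closed and $f$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$;
\item\label{c:cw} $f|_{\Omega(f)}$ is continuum-wise expansive;
\item\label{c:h} $f$ is entropy expansive.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\eps>0$. In cases \eqref{c:cw} and \eqref{c:h} take $\eps<c/2$, where $c$ is the constant from the
relevant definition. Let $\delta$ correspond to $\eps/4$ in the shadowing property, and let $\xi=(x_i)$
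be a $\delta$-pseudo-orbit of period $n$. We show that a periodic point $2\eps$-traces $\xi$.
We may assume that $K_\xi$ contains no periodic point, so that Proposition~\ref{prop:dichotomy} applies.

All iterates of $K_\xi$ have diameter at most $2\eps$, and $K_\xi\subset\Gamma_{2\eps}(x)$ for $x\in K_\xi$.
In case \eqref{c:cw} this contradicts the existence of a non-degenerate continuum in $K_\xi\cap\Omega(f)$,
and in case \eqref{c:h} it contradicts $h(f,K_\xi)>0$.

In case \eqref{c:smooth}, the set $K_\xi$ is compact and $f^n$-invariant, and $h(f^n,K_\xi)>0$.
By Theorem~\ref{thm:katok} its open neighborhood
$\{x:d(f^i(x),x_i)<2\eps\text{ for }0\leq i<n\}$ contains a periodic orbit of $f^n$.
Each point of this orbit $2\eps$-traces $\xi$.
\end{proof}

\begin{rem}
Case \eqref{c:cw} includes every continuum-wise hyperbolic homeomorphism of a compact surface, so in
dimension two periodic shadowing holds without the assumption on holonomies made in~\cite{COR}.
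It also includes the case where $\Omega(f)$ is totally disconnected.
\end{rem}

A \emph{periodic measure} is the invariant probability measure on a periodic orbit.
The classical argument of Sigmund~\cite{Si70} now gives the following.

\begin{cor}\label{cor:measures}
In each case of Theorem~\ref{thm:persh}, every invariant probability measure carried by a chain class is a
weak$^*$ limit of periodic measures. In particular, if $f$ is also transitive, then periodic measures are dense
among all invariant probability measures.
\end{cor}
\begin{proof}
Let $\mu$ be carried by a chain class $C$. Fix $\gamma>0$ and a finite set $\Phi$ of continuous
functions $S\to[0,1]$. By the ergodic decomposition and Birkhoff's theorem there are points
$y_1,\dotsc,y_s\in C$, not necessarily distinct, such that for all large $N$
\[
\Bigl|\frac1{sN}\sum_{j=1}^s\sum_{i=0}^{N-1}\varphi(f^i(y_j))-\int\varphi\,d\mu\Bigr|<\gamma
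\qquad(\varphi\in\Phi).
\]
Choose $\eps$ such that $d(x,y)\leq\eps$ implies $|\varphi(x)-\varphi(y)|<\gamma$ for $\varphi\in\Phi$, and let
$\delta$ correspond to $\eps$ in the periodic shadowing property. By compactness there is $L$ such that any two
points of $C$ are joined by a $\delta$-chain of length at most $L$. Joining $f^{N-1}(y_j)$ to $y_{j+1}$
cyclically, we get a periodic $\delta$-pseudo-orbit with at most $sL$ additional points per period.
Let $\nu$ be the periodic measure of a periodic point which $\eps$-traces it. Averaging over a common period gives
$|\int\varphi\,d\nu-\int\varphi\,d\mu|<2\gamma+L/N$ for $\varphi\in\Phi$, and $N$ can be taken arbitrarily large.
\end{proof}

\section{Shadowing without periodic shadowing}\label{sec:example}

Throughout this section $S$ is a closed surface with $\diam S\leq1$.
We start from a generic homeomorphism $g$ of $S$ and blow up the orbit of a compact set which is disjoint from
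its iterates, in the spirit of the constructions of Denjoy and Rees~\cite{Re81}. The blow-up will force every
periodic orbit to visit a fixed open set. To keep the shadowing property we need a large supply of
tracing orbits for $g$.

\begin{defn}
Let $g$ be a homeomorphism of $S$, let $\T$ be a triangulation and let $\Sigma$ be a finite non-empty set.
An \emph{itinerary} is a sequence $(\sigma_i)_{i\in\Z}$ of triangles of $\T$ with
$g(\sigma_i)\cap\sigma_{i+1}\neq\emptyset$ for all $i$. Pairwise disjoint compact sets
$A(\sigma,b)\subset\Int\sigma$, where $\sigma\in\T$ and $b\in\Sigma$, are \emph{targets} for $(g,\T,\Sigma)$
if for every itinerary $(\sigma_i)$ and every $(b_i)\in\Sigma^\Z$ there is $x\in S$ with
$g^i(x)\in A(\sigma_i,b_i)$ for all $i\in\Z$.
\end{defn}

The first part of the next proof is a version of the standard argument for genericity of shadowing
(compare~\cite{Ko05,GL}).

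\begin{lem}\label{lem:generic}
There is a homeomorphism $g$ of $S$ with $\CR(g)$ totally disconnected and with the following property.
For every finite non-empty set $\Sigma$, every rational triangulation has rational subdivisions $\T$ of
arbitrarily small mesh such that $(g,\T,\Sigma)$ has totally disconnected targets.
\end{lem}
\begin{proof}
First we find $g$ without asking the targets to be totally disconnected. Fix $\Sigma$, a rational
triangulation $\T_0$ and $\gamma>0$. By the Baire theorem and Theorem~\ref{thm:ahk} it is enough to prove the
following. Every non-empty open set $\mathcal U$ of homeomorphisms contains a non-empty open set of maps
which have targets for some rational subdivision $\T$ of $\T_0$ of mesh less than $\gamma$.

Choose a non-empty open set $\mathcal U_0\subset\mathcal U$ and such a subdivision $\T$ so fine that
$\beta g\alpha\in\mathcal U$ whenever $g\in\mathcal U_0$ and the homeomorphisms $\alpha,\beta$ preserve every
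triangle. Take $g_1\in\mathcal U_0$ which maximizes the number of pairs $(\sigma,\sigma')$ with
$g_1(\Int\sigma)\cap\Int\sigma'\neq\emptyset$. Every pair with $g_1(\sigma)\cap\sigma'\neq\emptyset$ is
among them, for otherwise a small perturbation would add this pair and keep all the others.

For each $(\sigma,b)$ embed the rectangle $[-2,2]\times[-1,1]$ in $\Int\sigma$, with pairwise disjoint images
$R^+(\sigma,b)$. We use the resulting coordinates, and let $R(\sigma,b)$ be the square $[-1,1]^2$.
For each quadruple $t=(\sigma,b,\sigma',b')$ with $g_1(\sigma)\cap\sigma'\neq\emptyset$ choose
\begin{itemize}
\item a vertical strip $P_t=I_t\times[-1,1]$ in $R(\sigma,b)$,
\item a horizontal strip $P'_t=[-\frac32,\frac32]\times J_t$ in $\Int R^+(\sigma',b')$,
\item a closed disc $Q_t\subset\Int\sigma\cap g_1^{-1}(\Int\sigma')$,
\end{itemize}
where $I_t,J_t$ are non-degenerate closed intervals and each of the three families is pairwise disjoint.
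By (T1) there is a homeomorphism $\alpha$ preserving all triangles with $\alpha(P_t)=Q_t$ for all $t$.
There are two affine maps of $P_t$ onto $P'_t$ sending the left side to the left side and the right side to
the right side. For one of them, say $\varphi_t$, the map $\varphi_t\circ(g_1\alpha)^{-1}$ from $g_1(Q_t)$
to $P'_t$ preserves the orientation of $\sigma'$. By (T1) these maps extend to a homeomorphism $\beta$
preserving all triangles. Then $g_2=\beta g_1\alpha\in\mathcal U$ equals $\varphi_t$ on $P_t$, and
$g_2(\sigma)$ meets $\sigma'$ exactly when $g_1(\sigma)$ does.

Let $g$ be close enough to $g_2$. Then each itinerary of $g$ is an itinerary of $g_1$. Moreover, for each $t$
we have $g(P_t)\subset R^+(\sigma',b')$, and the vertical sides of $P_t$ are mapped to opposite sides of
$R(\sigma',b')$. So every path in $R(\sigma,b)$ joining its vertical sides has a subpath whose image under $g$
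is a path in $R(\sigma',b')$ joining its vertical sides. By induction, every finite part of a labelled itinerary
is followed by an orbit through the corresponding squares. By compactness the squares $R(\sigma,b)$ are targets
for $(g,\T,\Sigma)$.

Now let $g$ be a map given by the Baire theorem, and let $A(\sigma,b)$ be targets for $(g,\T,\Sigma)$.
We replace them by totally disconnected ones. Choose $\rho_0>0$ such that their closed $\rho_0$-neighborhoods
$A^+(\sigma,b)$ are pairwise disjoint and lie in the interiors of their triangles. For $l=1,2,\dotsc$ choose
a triangulation $\T_l$ of mesh less than $2^{-l}\min\{\rho_0,\dotsc,\rho_{l-1}\}$ which has targets for a
one-element set of labels. Then choose $\rho_l>0$ such that the closed $\rho_l$-neighborhoods of these targets lie
in the interiors of their triangles, and let $E_l$ be the union of these neighborhoods.
A connected subset of $E_l$ lies in one triangle of $\T_l$, so $E=\bigcap_{l\geq1}E_l$ is totally disconnected.

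Take an orbit which follows a given labelled itinerary through the sets $A(\sigma,b)$. It determines an itinerary
in $\T_1$, so it stays within the mesh of $\T_1$ of an orbit lying in the targets of $\T_1$. Repeat this with
$\T_2,\T_3,\dotsc$. The orbits converge uniformly to an orbit which is within $\rho_l$ of the $l$-th one for
every $l\geq0$. Hence the sets $A^+(\sigma,b)\cap E$ are targets.
\end{proof}

Fix $g$ as in Lemma~\ref{lem:generic} and put $Z=\CR(g)$. By (T2) there is a finite union $H_1$ of pairwise
disjoint polygons of diameter less than $1$ with $Z\subset\Int H_1$. Choose an open set $V$ which meets
the interior of every component of $H_1$ and satisfies $\rho:=\dist(V,Z)>0$. Put
\[
\eta_k=2^{-k-2}\rho\qquad(k\geq1).
\]

\begin{lem}\label{lem:induction}
There are homeomorphisms $\pi_k$ of $S$, with $\pi_1$ the identity, sets $H_k\subset S$ and numbers
$\delta_k>0$ such that for every $k\geq1$:
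\begin{enumerate}
\item\label{i:discs} $H_k$ is a finite union of pairwise disjoint polygons of diameter less than $1/k$,
$\partial H_k\cap Z=\emptyset$, and $g^j(H_k)\cap H_k=\emptyset$ for $0<j<k$;
\item\label{i:V} $\pi_k(V)$ meets the interior of every component of $H_k$;
\item\label{i:hit} every orbit of $g$ in $Z$ meets $\pi_k(V)\cup H_k$;
\item\label{i:nest} $H_{k+1}\subset\Int H_k$ and $\pi_{k+1}=\theta_k^{-1}\circ\pi_k$, where the homeomorphism
$\theta_k$ preserves each component of $H_k$ and is the identity outside $\Int H_k$;
\item\label{i:trace} for every $k$-admissible sequence $(u_i)_{i\in\Z}$ there is a sequence $(v_i)_{i\in\Z}$ with
$d(u_i,v_i)<\eta_k$ and $g(\pi_{k+1}(v_i))=\pi_{k+1}(v_{i+1})$ for all $i$.
\end{enumerate}
Here $(u_i)$ is called \emph{$k$-admissible} if there is a $\delta_k$-pseudo-orbit $(x_i)$ of $g$ such that,
for each $i$, the points $x_i$ and $\pi_k(u_i)$ are equal or lie in the same component of $H_k$.
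\end{lem}
\begin{proof}
Conditions \eqref{i:discs}--\eqref{i:hit} hold for $k=1$. Assume that they hold for some $k$.
We construct $\delta_k$, $H_{k+1}$ and $\theta_k$.

Since $Z$ is compact and misses $\partial H_k$, by \eqref{i:hit} there is $L\geq k$ such that for every $z\in Z$
one of the points $g(z),\dotsc,g^L(z)$ lies in $\pi_k(V)\cup H_k$. Choose $r\geq1$ and, for each component $D$ of
$H_k$, non-empty open sets $U(D,1),\dotsc,U(D,r)\subset\Int D$ such that
\begin{equation}\label{eq:net}
\text{for each $u\in\pi_k^{-1}(D)$ there is $a$ with $\pi_k^{-1}(U(D,a))\subset B(u,\eta_k)$.}
\end{equation}
Let $\Sigma=\{1,\dotsc,r\}\times\Z_{k+1}$. The first label will select one of the sets $U(D,a)$,
and the second will count visits to $H_k$. By Lemma~\ref{lem:generic} there is a triangulation $\T$ with
totally disconnected targets $A(\sigma,a,c)$ such that $H_k$ is a union of triangles and
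$\diam\pi_k^{-1}(\sigma)<\eta_k$ for all $\sigma\in\T$. Choose $\delta_k>0$ smaller than every non-zero
distance $\dist(g(\sigma),\sigma')$, where $\sigma,\sigma'\in\T$.

Let $A$ be the union of the targets and put $Y=Z\cup\Inv(A)$. This set is compact and invariant. It is totally
disconnected, being the union of two compact totally disconnected sets. It misses $\partial H_k$, so the
characteristic function $\chi$ of $H_k$ is continuous on $Y$. The two labels define locally constant functions
on the closed subset $A\cap Y$ of $Y$. Extend them to locally constant functions
$a\colon Y\to\{1,\dotsc,r\}$ and $c\colon Y\to\Z_{k+1}$. The sets
\begin{align*}
N&=\{y\in Y: c(g^{j+1}(y))=c(g^j(y))+\chi(g^j(y))\text{ for }0\leq j<L\},\\
N_0&=\{y\in N\cap H_k: c(y)=0\}
\end{align*}
are open and closed in $Y$. If $y\in N_0$ and $1\leq j\leq k$, then $c(g^j(y))$ is the residue of an integer between
$1$ and $j$, so it is not zero. Thus $g^j(N_0)\cap N_0=\emptyset$ for $1\leq j\leq k$.
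By (T2) we can choose $H_{k+1}\subset\Int H_k$ satisfying \eqref{i:discs} for $k+1$ and
\[
H_{k+1}\cap Y=N_0\subset\Int H_{k+1}.
\]
Let $Q$ be a finite subset of $\Int H_{k+1}\setminus Y$ which meets every component of $H_{k+1}$.
For each component $D$ of $H_k$, Lemma~\ref{lem:move} and \eqref{i:V} give a homeomorphism $\theta_k$ of $D$,
equal to the identity on $\partial D$, such that
\begin{align}
\theta_k(y)&\in U(D,a(y))&&\text{for }y\in N\cap D,\label{eq:good}\\
\theta_k(y)&\in\pi_k(V)&&\text{for }y\in((Y\setminus N)\cup Q)\cap D.\label{eq:bad}
\end{align}
Extend $\theta_k$ by the identity and define $\pi_{k+1}$ by \eqref{i:nest}. The points in \eqref{eq:bad}
then belong to $\pi_{k+1}(V)$. In particular \eqref{i:V} holds for $k+1$.

To check \eqref{i:hit} for $k+1$, consider an orbit in $Z$ which misses $\pi_{k+1}(V)$.
The sets $\pi_k(V)$ and $\pi_{k+1}(V)$ agree outside $H_k$, so the orbit visits $H_k$ with gaps at most $L$.
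By \eqref{eq:bad} it is in $N$ at every visit. Therefore $c$ increases by exactly $1$ from each visit to the
next. At some visit $c=0$, and then the orbit is in $N_0\subset H_{k+1}$.

It remains to check \eqref{i:trace}. Let $(u_i)$ be $k$-admissible, with pseudo-orbit $(x_i)$. Choose triangles
$\sigma_i\ni x_i$, with $\sigma_i\subset H_k$ whenever $x_i\in H_k$. By the choice of $\delta_k$ they form an
itinerary. If $x_i$ lies in a component $D$ of $H_k$, then $u_i\in\pi_k^{-1}(D)$, and we let $a_i$ be given
by~\eqref{eq:net} for $u_i$. Otherwise put $a_i=1$. Define $c_i\in\Z_{k+1}$ by $c_0=0$ and
$c_{i+1}=c_i+\chi(x_i)$ for $i\in\Z$. There is an orbit $(y_i)$ of $g$ with $y_i\in A(\sigma_i,a_i,c_i)$.
Since $y_i\in\Int\sigma_i$, we have $\chi(y_i)=\chi(x_i)$, so this orbit lies in $N$. Put
\[
v_i=\pi_{k+1}^{-1}(y_i)=\pi_k^{-1}(\theta_k(y_i)).
\]
If $x_i\in H_k$, then $d(u_i,v_i)<\eta_k$ by \eqref{eq:good} and the choice of $a_i$. If $x_i\notin H_k$, then
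$\pi_k(u_i)=x_i$ and $\theta_k(y_i)=y_i$, so both $u_i$ and $v_i$ lie in $\pi_k^{-1}(\sigma_i)$.
Again $d(u_i,v_i)<\eta_k$.
\end{proof}

In the proof of the last theorem a tracing orbit is obtained as the limit of successive tracings at finer
and finer scales. This device is used in~\cite{MO13,LO13} to construct regularly recurrent points.

\begin{thm}\label{thm:example}
Every closed surface admits a homeomorphism which has the shadowing property and does not have the
periodic shadowing property.
\end{thm}
\begin{proof}
We use the objects of Lemma~\ref{lem:induction}. For $l\geq k$ the map $\pi_l$ agrees with $\pi_k$ outside
$\pi_k^{-1}(\Int H_k)$, and it maps $\pi_k^{-1}(D)$ onto $D$ for every component $D$ of $H_k$.
Since $\diam D<1/k$, the maps $\pi_l$ converge uniformly to a continuous surjection $\pi$ with the same two
properties. In particular $\pi^{-1}(H_k)=\pi_k^{-1}(H_k)$, and
\begin{equation}\label{eq:single}
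\pi^{-1}(x)=\{\pi_k^{-1}(x)\}\qquad\text{for }x\notin H_k .
\end{equation}
Let
\[
X=\{w\in S^\Z: g(\pi(w_i))=\pi(w_{i+1})\text{ for all }i\in\Z\}
\]
with the metric $d_X(w,w')=\sup_i2^{-|i|}d(w_i,w'_i)$, and let $f\colon X\to X$ be the shift,
$f(w)_i=w_{i+1}$. This is a homeomorphism of a compact metric space.

\smallskip
\emph{The space $X$ is homeomorphic to $S$.}
For a finite interval $I\subset\Z$ define $X_I\subset S^I$ by the same equations, imposed for $i,i+1\in I$.
Then $X_{\{0\}}=S$, and $X$ is the inverse limit of a sequence of such spaces in which one index is added at a time.
By Theorem~\ref{thm:brown} it is enough to show that, for $j\notin I$ adjacent to $I$, the projection
$X_{I\cup\{j\}}\to X_I$ is a uniform limit of homeomorphisms.

The map $q\colon X_I\to S$ given by $q(w)=g^{j-i}(\pi(w_i))$ does not depend on $i\in I$, and
\[
X_{I\cup\{j\}}=\{(w,u)\in X_I\times S:q(w)=\pi(u)\},\qquad
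q^{-1}(x)=\prod_{i\in I}\pi^{-1}(g^{i-j}(x)).
\]
Fix $k>|I|$. If $x\in H_k$, then $g^{i-j}(x)\notin H_k$ for $i\in I$, so $q^{-1}(x)$ is one point
by~\eqref{eq:single}. Hence $q$ maps $q^{-1}(H_k)$ homeomorphically onto $H_k$. For $l\geq k$ define
$p_l\colon X_{I\cup\{j\}}\to X_I$ by
\[
p_l(w,u)=\begin{cases}
q^{-1}(\pi_l(u))&\text{if }\pi_k(u)\in H_k,\\
w&\text{if }\pi_k(u)\notin\Int H_k.
\end{cases}
\]
If $\pi_k(u)\in\partial H_k$, then $\pi_l(u)=\pi(u)=q(w)$, so $p_l$ is well defined and continuous.
The pairs with $\pi_k(u)\in H_k$ are determined by $u$ and are mapped bijectively onto $q^{-1}(H_k)$.
The other pairs are determined by $w$, by~\eqref{eq:single}, and are mapped bijectively onto the complement of
$q^{-1}(H_k)$. So $p_l$ is a homeomorphism. As $\pi_l\to\pi$, the maps $p_l$ converge uniformly to the projection.

\smallskip
\emph{The map $f$ has the shadowing property.}
The sequence $(v_i)$ in Lemma~\ref{lem:induction}\eqref{i:trace} is $(k+1)$-admissible, so that condition can be
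applied again and again. The resulting sequences converge uniformly, and their limit belongs to $X$ because
$\pi_l\to\pi$ uniformly. Since $\sum_{l\geq k}\eta_l=2\eta_k$, we obtain
\begin{equation}\label{eq:trace}
\text{if $(u_i)$ is $k$-admissible, then $\sup_i d(u_i,v_i)\leq2\eta_k$ for some $v\in X$.}
\end{equation}

Given $\eps>0$, choose $m\geq1$ and $k$ with $2^{-m}<\eps$ and $2\eta_k<\eps/2$. Choose $\delta>0$ such that
$m2^m\delta<\eps/2$ and $d(u,u')<\delta$ implies $d(\pi(u),\pi(u'))<\delta_k$.
Let $(w^j)_{j\in\Z}$ be a $\delta$-pseudo-orbit of $f$ and put $u_j=w^j_0$. We have
$d(w^j_{i+1},w^{j+1}_i)<2^{|i|}\delta$ for all $i,j$, and so
\[
d(w^j_i,u_{j+i})<\eps/2\qquad\text{for }|i|\leq m .
\]
Also $g(\pi(u_j))=\pi(w^j_1)$ and $d(w^j_1,u_{j+1})<\delta$, so $(\pi(u_j))$ is a $\delta_k$-pseudo-orbit of $g$.
The points $\pi(u_j)$ and $\pi_k(u_j)$ are equal or lie in the same component of $H_k$, so $(u_j)$ is $k$-admissible.
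The point $v\in X$ given by~\eqref{eq:trace} satisfies $d(v_{j+i},w^j_i)<\eps$ for $|i|\leq m$.
Hence $d_X(f^j(v),w^j)\leq\eps$ for all $j$.

\smallskip
\emph{The map $f$ does not have the periodic shadowing property.}
Let $w\in X$ be periodic, and let $k$ be larger than its period. The points $\pi(w_i)$ form a periodic orbit of $g$.
This orbit lies in $Z$, and it misses $H_k$ by Lemma~\ref{lem:induction}\eqref{i:discs}.
By Lemma~\ref{lem:induction}\eqref{i:hit} it meets $\pi_k(V)$, so by~\eqref{eq:single} some $w_i$ lies in $V$.
Thus every periodic point of $f$ has a coordinate at distance at least $\rho$ from $Z$.

On the other hand, $\pi_1$ is the identity, so every orbit of $g$ in $Z$ is $1$-admissible.
By~\eqref{eq:trace} the compact invariant set
\[
X_0=\{w\in X:\dist(w_i,Z)\leq\rho/4\text{ for all }i\in\Z\}
\]
is non-empty. It contains a minimal set, and hence a periodic $\delta$-pseudo-orbit for every $\delta>0$.
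A point which $\rho/2$-traces a sequence in $X_0$ has all its coordinates within $3\rho/4$ of $Z$,
so it is not periodic.
\end{proof}

\begin{rem}
In this example every minimal subset of $X_0$ lies in the closure of the set of periodic points, by
Theorem~\ref{thm:minimal}. Nevertheless, it has a neighborhood which contains no periodic orbit.
\end{rem}

Theorems~\ref{thm:persh} and~\ref{thm:example} leave the following two cases undecided.

\begin{que}
Does every $C^1$ diffeomorphism of a closed surface with the shadowing property have the periodic
shadowing property?
\end{que}

\begin{que}
Does the conclusion of Corollary~\ref{cor:measures} hold for every homeomorphism of a compact surface
with the shadowing property?
\end{que}

\end{document}
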